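\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\om}{\omega}
\newcommand{\lc}{\lesssim}

\title[Optimal decay for maximal multipliers]{Optimal decay for maximal functions of dilated Mikhlin--H\"ormander multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast the sizes $\om(k)$ of the dyadic pieces of a Mikhlin--H\"ormander multiplier must decay for the maximal operator generated by its dilations to be bounded on $L^p(\R^d)$. The best rearrangement invariant condition is $\sum_l\om^*(l)^2/l<\infty$. For monotone majorants we find a necessary and sufficient condition, which is different at the origin and at infinity.
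\end{abstract}

\maketitle

\section{Introduction}

Let $m$ be a bounded function on $\R^d$. For Schwartz functions $f$ write $m(D)f=\cF^{-1}[m\widehat f\,]$ and
$$\cM_mf=\sup_{t>0}|m(tD)f|,\qquad M_mf=\sup_{n\in\Z}|m(2^nD)f|.$$
Fix a smooth $\phi$ supported in $\{1/2<|\xi|<2\}$ with no zeros in $\{2^{-1/2}\le|\xi|\le2^{1/2}\}$, and put $K_k=\cF^{-1}[\phi\, m(2^k\cdot)]$. We measure the dyadic pieces of $m$ against a sequence $\om:\Z\to[0,\infty)$ in three ways:
\begin{gather}
\|\partial^\beta(\phi\, m(2^k\cdot))\|_\infty\le C_\beta\,\om(k)\quad\text{for all multiindices }\beta,\label{smooth}\\
\|\phi\, m(2^k\cdot)\|_{L^r_\alpha}\le\om(k),\label{sob}\\
\|(1+|x|)^\alpha K_k\|_{r'}\le\om(k).\tag{$H_{r,\alpha}$}
\end{gather}
Here $L^r_\alpha$ is the Bessel potential space and $1/r+1/r'=1$. Up to constants, \eqref{smooth} implies \eqref{sob}, and \eqref{sob} implies $(H_{r,\alpha})$ if $r\le2$. Since $\widehat{K_k}$ is supported in a fixed ball, $(H_{p,\alpha})$ implies $(H_{r,\alpha})$ for $r\le p$. Let $\om^*(0)\ge\om^*(1)\ge\dots$ be the nonincreasing rearrangement of $\om$, extended to be constant on the intervals $[l,l+1)$.

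Dappa and Trebels \cite{DT} proved $L^p$ bounds for $\cM_m$ when $\om\in\ell^2$. Christ, Grafakos, Honz\'\i k and Seeger \cite[Theorem 1.2]{CGHS} showed that
\begin{equation}\label{old1}
\om^*(0)+\sum_{l\ge1}\frac{\om^*(l)}l<\infty
\end{equation}
is enough, under $(H_{p,\alpha})$ with $\alpha>d/p$. They also gave counterexamples whose decay is slower than $(\log|k|)^{-1/2}$ by an arbitrary unbounded factor. Grafakos, Honz\'\i k and Seeger \cite[Theorem 1.3]{GHS} relaxed \eqref{old1} to
\begin{equation}\label{old2}
\om^*(0)+\sum_{l\ge2}\frac{\om^*(l)}{l\sqrt{\log l}}<\infty,
\end{equation}
assuming \eqref{sob} with $r=\min\{p,2\}$. They need $\alpha>d/r$ for $M_m$, and $\alpha>d/r+\min\{1/p,1/p'\}$ for $\cM_m$. Condition \eqref{old2} appears to be the best one known; the extension to spectral multipliers in \cite{CLWY} uses it too.

Two questions about the remaining gap were raised in these papers. The main problem of \cite[\S7.1]{CGHS} is to find the exponents $s$ for which $\sum\om^*(l)^s/l<\infty$ suffices. Condition \eqref{old2} covers $s<2$, and $s>2$ fails. Problem 3 of \cite{GHS}, supported by a Rademacher model, asks whether $\om^*(l)=O((\log l)^{-1/2})$ suffices. Our first result shows that the answer to the latter is no, although this decay does suffice at high frequencies.

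\begin{thm}\label{T1}
Let $1<p<\infty$, and suppose that $\om(k)$ and $\om(-k)$ are nonincreasing for $k\ge0$. Then $\cM_m$ is bounded on $L^p(\R^d)$ for every $m$ satisfying \eqref{smooth} if and only if
\begin{equation}\label{iff}
\sup_{k\ge2}\ \om(k)\sqrt{\log k}<\infty\qquad\text{and}\qquad\sum_{k\ge1}\frac{\om(-k)^2}{k}<\infty .
\end{equation}
If \eqref{iff} fails, there is an $m$ satisfying \eqref{smooth} for which $M_m$ is unbounded on every $L^q$, $1<q<\infty$.
\end{thm}

For example, the rate $(\log|k|)^{-1/2}(\log\log|k|)^{-b}$ is sufficient as $k\to+\infty$ exactly when $b\ge0$, and as $k\to-\infty$ exactly when $b>1/2$. Condition \eqref{old2} requires $b>1$ at both ends.

The positive result needs no monotonicity and little smoothness. Set
$$[\om]=\Big(\om^*(0)^2+\sum_{l\ge1}\frac{\om^*(l)^2}l\Big)^{1/2},\qquad
\om_+(k)=\begin{cases}(\log(k+2))^{-1/2},&k\ge0,\\0,&k<0,\end{cases}$$
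and let $\|\om\|_\cA$ be the infimum of $[\om_0]+A$ over all majorizations $\om\le\om_0+A\om_+$ with $\om_0\ge0$, $A\ge0$.

\begin{thm}\label{T2}
Suppose that $\|\om\|_\cA<\infty$.

(i) Let $1<p<\infty$ and $r=\min\{p,2\}$. If $(H_{r,\alpha})$ holds for some $\alpha>d/r$, then $\|\cM_mf\|_p\le C\|\om\|_\cA\|f\|_p$.

(ii) If $|K_k(x)|\le\om(k)(1+|x|)^{-d-\varepsilon}$ for some $\varepsilon>0$, then $\cM_m$ is of weak type $(1,1)$ and is bounded from $H^1$ to $L^1$.
\end{thm}

\begin{cor}\label{C3}
Let $1<p<\infty$, $r=\min\{p,2\}$ and $\alpha>d/r$. If \eqref{sob} holds and $[\om]<\infty$, then $\cM_m$ is bounded on $L^p$. Conversely, every positive nonincreasing sequence $w$ with $\sum_{l\ge1}w(l)^2/l=\infty$ is the rearrangement of some $\om$ for which the conclusion fails.
\end{cor}

So the exponents asked for in \cite{CGHS} are exactly $s\le2$. The additional smoothness required in \cite{GHS} is also removed, and the threshold $d/r$ cannot be lowered (\S7.1).

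For $p>2$ the kernel hypothesis of \cite{CGHS} allows $\alpha\le d/2$. In that range the critical power of the logarithm depends on $\alpha$.

\begin{thm}\label{T4}
(i) Let $2<p\le\infty$ and $d/p<\alpha\le d/2$. Assume $(H_{p,\alpha})$, and assume that $\om^*(l)\lc(\log(l+2))^{-\theta}$ for some $\theta>1-\alpha/d$. Then $\cM_m$ is bounded on $L^p$ if $p<\infty$, and $\|\cM_mf\|_{BMO}\lc\|f\|_\infty$ if $p=\infty$.

(ii) Let $\alpha>0$ and $0\le\theta<1-\alpha/d$. There is an $m$ that satisfies $(H_{r,\alpha})$ for all $1\le r\le\infty$, with $\om(k)=C(\log(|k|+2))^{-\theta}$, such that $M_m$ is unbounded on every $L^p$, $1<p<\infty$.
\end{thm}

As \eqref{old1} forces $\om^*(l)=O(1/\log l)$, Theorems \ref{T2} and \ref{T4} together weaken the decay assumption in every part of \cite[Theorem 1.2]{CGHS}.

The earlier proofs split $m$ into pieces on which $\om\approx\om^*(2^{2^j})$ and add the resulting bounds $2^{j/2}\om^*(2^{2^j})$. We pass to dyadic martingales as in \cite{GHS}, but then treat all pieces at once, and obtain the $\ell^2$ norm of these numbers. The counterexample shows that the $\ell^2$ norm is attained. Its test function chooses its high frequencies according to the values of its low frequency part, which cannot happen in a Rademacher series with constant coefficients.

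\medskip
\emph{Structure of the paper.} The counterexamples are in \S2. The martingale inequalities are proved in \S3 and applied to multipliers in \S4. Theorems \ref{T1} and \ref{T2} and the corollary are deduced in \S5, and Theorem \ref{T4}(i) in \S6. We discuss smoothness and what remains open in \S7.

\section{Unboundedness of the maximal operator}

Write $e(u)=e^{2\pi iu}$, and let $\langle G\rangle$ denote the mean of a periodic function $G$. Fix a smooth $\Phi$ supported in $\{3/4\le|\xi|\le5/4\}$ and equal to $1$ on $\{7/8\le|\xi|\le9/8\}$. Its dyadic dilates have disjoint supports. We shall test on trigonometric polynomials, using a standard transference argument of de Leeuw type.

\begin{lemma}\label{transfer}
Let $1<p<\infty$. Let $\mu_\nu$ be finitely many bounded functions, smooth on $\R^d\setminus\{0\}$, with $\|\max_\nu|\mu_\nu(D)f|\|_p\le A\|f\|_p$. Let $F=\sum_kF_k$ be a finite sum, where $F_k$ is a trigonometric polynomial with rational frequencies in $\{|\xi-2^ke_1|<2^{k-3}\}$. Then
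$$\big\langle\max_\nu|\mu_\nu(D)F|\big\rangle\le C_pA\,\Big\langle\Big(\sum_k|F_k|^2\Big)^{p/2}\Big\rangle^{1/p}.$$
\end{lemma}

\begin{proof}
Take $\widehat\Psi\in C_c^\infty$ with $\|\Psi\|_p=1$, and put $\Psi_\varepsilon(x)=\varepsilon^{d/p}\Psi(\varepsilon x)$. For small $\varepsilon$, Littlewood--Paley theory gives $\|\Psi_\varepsilon F\|_p\le C_p\|\Psi_\varepsilon(\sum|F_k|^2)^{1/2}\|_p$. As $\varepsilon\to0$ we have $\|\mu_\nu(D)[\Psi_\varepsilon F]-\Psi_\varepsilon\,\mu_\nu(D)F\|_p\to0$, because $\mu_\nu$ is smooth near each frequency of $F$. Also $\|\Psi_\varepsilon G\|_p\to\langle|G|^p\rangle^{1/p}$ for every continuous periodic $G$. The claim follows from H\"older's inequality.
\end{proof}

For a bounded real sequence $c$ put $m_c=\sum_kc_k\Phi(2^{-k}\cdot)$. This multiplier satisfies \eqref{smooth} if $\max_{|i-k|\le1}|c_i|\le\om(k)$ for all $k$. For $F$ as in the lemma,
$$m_c(2^tD)F=\sum_kc_{k+t}F_k,\qquad t\in\Z.$$
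In the next two constructions all test functions depend only on $x_1$, which we call $x$, and $\om$ is monotone as in Theorem \ref{T1}.

\subsection*{Slow decay at the origin}
Assume that $\sum_{k\ge1}\om(-k)^2/k=\infty$. For $j\ge j_0$, where $j_0\ge4$ is a large absolute constant, let
$$B_j=2^{2^j},\quad N_j=2^{j-1},\quad L_j=N_jB_j,\quad w_j=\om(-B_{j+1}).$$
Then $2^{N_j}L_j\le B_{j+1}/16$, and monotonicity gives $\sum_jN_jw_j^2=\infty$. Label the numbers $0,L_j,\dots,(2^{N_j}-1)L_j$ as $t_\sigma$, where $\sigma=(\sigma_i)_{0\le i<N_j}$ runs over $\{\pm1\}^{N_j}$. Put $k_{j,i}=-B_{j+1}/2+iB_j$ and define
\begin{equation}\label{defc}
c_k=w_j\sigma_i\quad\text{for }k\in k_{j,i}+t_\sigma+[0,B_j),
\end{equation}
with $c_k=0$ for all other $k$. Listing all sign patterns is the device of \cite[\S2]{CGHS}. Here each sign is repeated $B_j$ times, so that one dilation can serve many values of $j$.

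The intervals in \eqref{defc} are disjoint and lie in $[-B_{j+1}/2,-7B_{j+1}/16)$. Hence $m_c$ satisfies \eqref{smooth}, and
\begin{equation}\label{gap}
c_k=0\quad\text{if } B_j/2<|k|\le B_{j+1}/16 .
\end{equation}

Let $u_j$ be the Fej\'er mean of degree $B_j$ of $\operatorname{sgn}\cos2\pi x$. Then $|u_j|\le1$, and the Fourier coefficients give
$$\langle u_j\cos2\pi x\rangle\ge\tfrac12,\qquad\langle u_j^2\rangle\ge1-CB_j^{-1/2}.$$
For $\sigma\in\{\pm1\}^{N_j}$ put
$$W_\sigma(x)=\prod_{0\le i<N_j}\frac{1+\sigma_iu_j(2^{k_{j,i}}x)}2 .$$
These functions are nonnegative, and
\begin{equation}\label{W}
\sum_\sigma W_\sigma=1,\qquad\sum_\sigma\sigma_iW_\sigma=u_j(2^{k_{j,i}}x),\qquad\sum_\sigma\langle W_\sigma^2\rangle\ge1-\varepsilon_j,
\end{equation}
where $\varepsilon_j=CN_jB_j^{-1/2}$. The last inequality holds because $\sum_\sigma W_\sigma^2=\prod_i\frac12(1+u_j(2^{k_{j,i}}x)^2)$. We choose $j_0$ so that $\sum_{j\ge j_0}\varepsilon_j\le1/2$. The frequencies of $W_\sigma$ are integer multiples of $2^{-B_{j+1}/2}$, of modulus at most
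\begin{equation}\label{Wfreq}
N_jB_j2^{-7B_{j+1}/16}\le2^{-B_{j+1}/4}.
\end{equation}

We define families $(F^j_k)_k$ recursively, starting from $F_k^{j_0-1}=0$, by
\begin{align*}
F^j_{k_{j,i}}(x)&=w_j\,e(2^{k_{j,i}}x),&&0\le i<N_j,\\
F^j_{k-t_\sigma}(x)&=W_\sigma(x)F^{j-1}_k(2^{-t_\sigma}x),&&-B_j/2\le k<0,\quad\sigma\in\{\pm1\}^{N_j}.
\end{align*}
All other $F^j_k$ are zero. The indices in the second line are distinct and lie in $[-B_{j+1}/16,0)$, so they differ from those in the first line. Thus $F_k^j=0$ unless $-B_{j+1}/2\le k<0$.

By \eqref{Wfreq} and induction, the frequencies of $F^j_k$ are integer multiples of $2^{-B_{j+1}/2}$, and they differ from $2^k$ by at most $2^k\sum_{i=j_0}^jB_i^{-1}<2^{k-3}$. Since $\sum_\sigma W_\sigma^2\le1$, induction also gives the pointwise bound
\begin{equation}\label{sq}
\sum_k|F^J_k|^2\le\sum_{j=j_0}^JN_jw_j^2 .
\end{equation}

Put $G^j_t=\sum_kc_{k+t}F^j_k$ and $\Lambda_j=\max_{0\le t<B_{j+1}/2}\operatorname{Re}G^j_t$. We claim that for $0\le t<B_j/2$,
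\begin{equation}\label{rec}
G^j_{t_\sigma+t}(x)=w_j^2\sum_i\sigma_i\,e(2^{k_{j,i}}x)+W_\sigma(x)\,G^{j-1}_t(2^{-t_\sigma}x).
\end{equation}
The first term comes from \eqref{defc}, and the second from the indices $k-t_\sigma$. For $\sigma'\ne\sigma$ the coefficient of $F^j_{k-t_{\sigma'}}$ is $c_{k+t+t_\sigma-t_{\sigma'}}$. It vanishes by \eqref{gap}, since $|k+t|\le B_j/2$ and $L_j\le|t_\sigma-t_{\sigma'}|\le B_{j+1}/16-L_j$. This proves \eqref{rec}.

Take real parts in \eqref{rec}, maximize in $t$, multiply by $W_\sigma$, and sum in $\sigma$. By \eqref{W},
$$\Lambda_j(x)\ge w_j^2\sum_iu_j(2^{k_{j,i}}x)\cos(2\pi2^{k_{j,i}}x)+\sum_\sigma W_\sigma(x)^2\Lambda_{j-1}(2^{-t_\sigma}x).$$
The function $\Lambda_{j-1}(2^{-t_\sigma}\cdot)$ has period $2^{B_j/2+t_\sigma}\le2^{B_{j+1}/16}$. By \eqref{Wfreq} it is therefore orthogonal to every nonconstant term of $W_\sigma^2$. Taking means, we find inductively that $\langle\Lambda_j\rangle\ge0$ and
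$$\langle\Lambda_j\rangle\ge\tfrac12N_jw_j^2+(1-\varepsilon_j)\langle\Lambda_{j-1}\rangle .$$
Hence $\langle\Lambda_J\rangle\ge\frac14\sum_{j=j_0}^JN_jw_j^2$. Lemma \ref{transfer} and \eqref{sq} now give
$$\|M_{m_c}\|_{L^p\to L^p}\ge c_p\Big(\sum_{j=j_0}^JN_jw_j^2\Big)^{1/2}$$
for every $J$. So $M_{m_c}$ is unbounded on every $L^p$, $1<p<\infty$.

\subsection*{Slow decay at infinity}
This case is essentially the example of \cite{CGHS}. Assume that $\om(k)\sqrt{\log k}$ is unbounded as $k\to+\infty$. By monotonicity, so is $\om(B_{j+1})\sqrt{N_j}$. Let $c_k=\om(B_{j+1})\sigma_i$ for $k\in B_{j+1}+k_{j,i}+t_\sigma+[0,B_j)$, and $c_k=0$ otherwise. Again $m_c$ satisfies \eqref{smooth}. For $F=\sum_ie(2^{k_{j,i}}x)$,
$$\max_\sigma|m_c(2^{B_{j+1}+t_\sigma}D)F|\ge\om(B_{j+1})\sum_i|\cos(2\pi2^{k_{j,i}}x)|.$$
Lemma \ref{transfer} gives $\|M_{m_c}\|_{L^p\to L^p}\ge c_p\,\om(B_{j+1})\sqrt{N_j}$ for every $j\ge j_0$, so $M_{m_c}$ is unbounded.

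\subsection*{Proof of Theorem \ref{T4}(ii)}
Let $R$ be a large power of $2$, and let $N=R^d$. Let $u(x)$ be the average of $e(\nu\cdot x/R)$ over the $\nu\in\Z^d$ with $|\nu|\le R/10$. Then $u$ is real and $R\Z^d$-periodic, $|u|\le1$, $\langle u^2\rangle\lc1/N$, and $u(x)\ge1/2$ for $|x|\le1$. Put $v(x)=e(x_1)u(x)$ and $F_k(x)=v(2^kx-z_k)$ for $1\le k\le N$.

If the $z_k$ are independent and uniform in $[0,R)^d$, the expected value of $\langle\exp\sum_k|F_k|^2\rangle$ is
$$\langle\exp u^2\rangle^N\le(1+2\langle u^2\rangle)^N\le C.$$
Fix $z_k$ for which the mean is at most $C$. Then $\langle(\sum|F_k|^2)^{p/2}\rangle\le C_p$.

Let $Y=d^{-1}\Z^d\cap[0,R)^d$. There are $P=(2d^dN)^N$ sequences $\pi=(\sigma_k,y_k)_{k=1}^N$ in $\{\pm1\}\times Y$. For each of them set
$$m_\pi(\xi)=\sum_{k=1}^N\sigma_k\,e(-2^{-k}y_k\cdot\xi)\,\Phi(2^{-k}\xi).$$
Then $m_\pi(D)F(x)=\sum_k\sigma_kv(2^kx-z_k-y_k)$. Given $x$, we can choose the $y_k$ so that every term has modulus at least $1/2$. We can then choose the signs so that $|m_\pi(D)F(x)|\ge N/4$. By Lemma \ref{transfer}, the operator $\max_\pi|m_\pi(D)\,\cdot\,|$ has norm at least $c_pN$ on $L^p$.

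Label the multiples of $N$ in $[NP,2NP)$ as $n_\pi$, and let
$$m=\sum_RR^{-\alpha}(\log NP)^{-\theta}\sum_\pi m_\pi(2^{-n_\pi}\cdot).$$
The summands have disjoint supports. Each kernel $K_k$ is a sum of at most three terms. A term coming from $R$ is one of three fixed Schwartz functions, translated by $O(R)$ and multiplied by $\pm R^{-\alpha}(\log NP)^{-\theta}$, and it occurs only for $k\approx NP$. So $(H_{r,\alpha})$ holds with the stated $\om$. On the other hand,
$$\|M_m\|_{L^p\to L^p}\gtrsim N^{1-\alpha/d}(N\log N)^{-\theta},$$
which tends to infinity with $R$. \qed

\section{Preliminaries}

\subsection*{A regularized maximum}
The next lemma uses a familiar idea from online learning: the maximum is smoothed by adding an entropy-like term on the simplex. See \cite{NBCOR} for regularizers of this form, and \cite{RS} for the passage from such pathwise bounds to martingale inequalities, which is related to Pisier's work \cite{P}. What matters here is the choice of an entropy adapted to $\om^*$.

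\begin{lemma}\label{pot}
Suppose that $[\om]\le1$. Let $I\subset\Z$ be finite and let $\Delta=\{y\in[0,1]^I:\sum y_n=1\}$. There are a function $V:\R^I\to\R$ and a continuous map $y:\R^I\to\Delta$ such that $V(0)\le6$, $V(x)\ge\max_nx_n$, and
\begin{equation}\label{Vstep}
V(x+v)\le V(x)+y(x)\cdot v+\tfrac32a^2
\end{equation}
whenever $|v_n|\le a\,\om(k+n)$ for some $k\in\Z$ and all $n\in I$.
\end{lemma}

\begin{proof}
For $0<u\le1$ put $\kappa(u)=\om^*(u^{-1/4}-1)^2+u^{1/2}$. Then
$$\int_0^1\kappa(u)\frac{du}u\le4\sum_{l\ge0}\frac{\om^*(l)^2}{l+1}+2\le6 .$$
Hence $h(u)=\int_0^u\int_b^1\kappa(w)w^{-1}\,dw\,db$ is strictly concave and $C^1$ on $[0,1]$, with $0\le h(u)\le6u$. Its derivative is absolutely continuous, and $h''(u)=-\kappa(u)/u$ almost everywhere. Let $H(z)=\sum_nh(z_n)$ and
$$V(x)=\max_{z\in\Delta}\,\big(x\cdot z+H(z)\big).$$
The maximizer $y(x)$ is unique, and hence continuous in $x$. Since $0\le H\le6$ on $\Delta$, only \eqref{Vstep} needs proof. We may assume that $a>0$.

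We first show that
\begin{equation}\label{key}
\sum_{n:\,z_n>0}\frac{v_n^2\,z_n}{\kappa(z_n)}\le3a^2\qquad\text{for all }z\in\Delta .
\end{equation}
Enumerate $I$ as $n_1,n_2,\dots$ so that $|v_{n_l}|\le a\,\om^*(l-1)$. If $z_{n_l}\ge l^{-4}$, then $\kappa(z_{n_l})\ge\om^*(l-1)^2$, and the $l$th term is at most $a^2z_{n_l}$. Otherwise it is at most $a^2z_{n_l}^{1/2}\le a^2l^{-2}$. Summing gives \eqref{key}.

Now let $y=y(x)$, $z\in\Delta$, $w=z-y$ and $y^\gamma=y+\gamma w$. Maximality of $y$ gives $(x+\nabla H(y))\cdot w\le0$. For $0<\gamma<1$ we have $y^\gamma_n>0$ whenever $w_n\neq0$. By Taylor's formula, followed by the Cauchy--Schwarz inequality and \eqref{key} at the point $y^\gamma$,
\begin{align*}
x\cdot z+H(z)&\le V(x)-\int_0^1(1-\gamma)\sum_{n:\,w_n\ne0}w_n^2\,\frac{\kappa(y_n^\gamma)}{y_n^\gamma}\,d\gamma\\
&\le V(x)-\frac{(v\cdot w)^2}{6a^2}.
\end{align*}
Add $v\cdot z=v\cdot y+v\cdot w$, use $b-b^2/(6a^2)\le\frac32a^2$, and maximize in $z$.
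\end{proof}

\subsection*{Maxima of martingales}
We use the Azuma--Hoeffding inequality in the following form. If real martingale differences satisfy $|Y_k|\le b_k$, where $b_k$ is predictable and $\sum b_k^2\le B$ for a constant $B$, then $\mathbb P(\sum Y_k>\lambda)\le e^{-\lambda^2/(2B)}$.

\begin{prop}\label{prob}
Let $(\cF_k)$ be a filtration of a probability space, with $k$ in a finite interval. Let $a_k\ge0$ be $\cF_{k-1}$-measurable, with $\sum a_k^2\le1$. For each $n\in\Z$ let $(X^n_k)_k$ be martingale differences with $|X_k^n|\le\om(k+n)a_k$. Then
$$\Big\|\sup_n\Big|\sum_kX_k^n\Big|\Big\|_q\le C_q\|\om\|_\cA,\qquad1\le q<\infty.$$
\end{prop}

\begin{proof}
We may assume that the $X_k^n$ are real and that $n$ ranges over a finite set $I$. If $\om\le\om_0+A\om_+$, we can split each $X_k^n$ in the deterministic ratio $\om_0(k+n):A\om_+(k+n)$. So it is enough to treat two cases.

\emph{Case 1: $[\om]\le1$.} Write $X_k=(X^n_k)_{n\in I}$ and $Y_k=y(\sum_{i<k}X_i)\cdot X_k$. The $Y_k$ are martingale differences with $|Y_k|\le a_k$. Iterating \eqref{Vstep} gives
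$$\max_n\sum_kX_k^n\le6+\tfrac32+\sum_kY_k .$$
Apply the Azuma--Hoeffding inequality, and repeat the argument for $-X_k^n$.

\emph{Case 2: $\om=\om_+$.} Here $X_k^n=0$ for $k<-n$. Let $\tau_n$ be the least $k\ge-n$ with $a_k>(k+n+2)^{-2}$, and let $\tau_n=\infty$ if there is none. Then $\{\tau_n=k\}\in\cF_{k-1}$, and
$$\sum_{k<\tau_n}|X_k^n|\le(\log2)^{-1/2}\sum_{l\ge2}l^{-2}<1,\qquad\mathbb P(\tau_n=k)\le(k+n+2)^4\,\E a_k^2 .$$
For $k\ge-n$, monotonicity gives $\sum_{i\ge k}\om_+(i+n)^2a_i^2\le1/\log(k+n+2)$. Apply the Azuma--Hoeffding inequality conditionally on $\{\tau_n=k\}$. For $\lambda\ge4$ we obtain
\begin{align*}
\mathbb P\Big(\max_n\Big|\sum_kX_k^n\Big|>1+\lambda\Big)&\le\sum_k\sum_{n\ge-k}2(k+n+2)^{-\lambda^2/2}\,\mathbb P(\tau_n=k)\\
&\le2\sum_k\E a_k^2\sum_{l\ge2}l^{4-\lambda^2/2}\lc2^{-\lambda^2/2}.\qedhere
\end{align*}
\end{proof}

From now on $\cF_k$ is generated by the dyadic cubes in $\R^d$ of side $2^{-k}$. Let $\E_k$ be the corresponding conditional expectation, and $\D_k=\E_k-\E_{k-1}$.

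\begin{prop}\label{mart}
Let $1\le p<\infty$ and $0<\delta\le1$. For $k$ in a finite interval let $a_k\ge0$ be $\cF_{k-1}$-measurable. For $n\in\Z$ and $s\in[1,2]$ let $X_k^{n,s}$ be $\cF_k$-measurable, with $\E_{k-1}X_k^{n,s}=0$ and
$$|X_k^{n,s}|\le\om(k+n)a_k,\qquad|X_k^{n,s}-X_k^{n,s'}|\le|s-s'|^\delta\om(k+n)a_k .$$
Put $S=(\sum a_k^2)^{1/2}$. Then $Z=\sup_{n,s}|\sum_kX_k^{n,s}|$ satisfies
$$\|Z\|_p\le C_{p,\delta}\|\om\|_\cA\|S\|_p .$$
\end{prop}

\begin{proof}
Fix $q>\max\{p,1/\delta\}$. Let $S_k=(\sum_{i\le k}a_i^2)^{1/2}$. For $j\in\Z$ let $\chi_{j,k}$ be the indicator of $\{2^{j-1}<S_k\le2^j\}$, which is $\cF_{k-1}$-measurable. Note that $\sum_k\chi_{j,k}a_k^2\le4^j$. Put
$$X_{(j)}^{n,s}=\sum_k\chi_{j,k}X_k^{n,s},\qquad Z_j=\sup_{n,s}|X_{(j)}^{n,s}| .$$
Then $Z\le\sum_jZ_j$, and $Z_j$ vanishes outside $\Omega_j=\{S>2^{j-1}\}$.

The set $\Omega_j$ is the disjoint union over $k$ of the sets $\{S_{k-1}\le2^{j-1}<S_k\}$, and the $k$th of these is a union of dyadic cubes $Q$ of side $2^{1-k}$. On such a cube $\chi_{j,i}=0$ for $i<k$. Proposition \ref{prob} therefore applies on $Q$, with normalized measure. Summing over the cubes gives
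$$\big\|\sup_n|X_{(j)}^{n,s}|\big\|_q+|s-s'|^{-\delta}\big\|\sup_n|X_{(j)}^{n,s}-X_{(j)}^{n,s'}|\big\|_q\lc\|\om\|_\cA2^j|\Omega_j|^{1/q}.$$
Now chain along the dyadic rationals in $[1,2]$. At level $\mu$ there are $2^\mu$ increments of length $2^{-\mu}$, and $\sum_\mu2^{\mu/q}2^{-\mu\delta}<\infty$. Hence
$$\|Z_j\|_q\lc\|\om\|_\cA2^j|\Omega_j|^{1/q}.$$

Let $\gamma=1-p/q$. Only those $j$ with $2^{j-1}<S$ contribute to $Z$, so $Z\lc S^\gamma(\sum_j2^{-j\gamma q}Z_j^q)^{1/q}$. By H\"older's inequality,
$$\int Z^p\lc\Big(\int S^p\Big)^{1-p/q}\Big(\|\om\|_\cA^q\sum_j2^{jp}|\Omega_j|\Big)^{p/q}\lc\|\om\|_\cA^p\int S^p.\qedhere$$
\end{proof}

\subsection*{Martingale differences of band-limited functions}
Let $\mathfrak M$ be the Hardy--Littlewood maximal operator, and $\mathfrak M_\rho g=(\mathfrak M|g|^\rho)^{1/\rho}$. The following is a variant of \cite[Sublemma 4.2]{GHS}.

\begin{lemma}\label{Dk}
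Let $1<\rho<\infty$, and let $U\in L^2$ have spectrum in $\{2^{i-2}\le|\xi|\le2^{i+1}\}$. If $x$ and $x'$ lie in the same dyadic cube of side $2^{1-k}$, then
$$|\D_kU(x)|\lc2^{-|i-k|/\rho'}\,\mathfrak M_\rho U(x').$$
\end{lemma}

\begin{proof}
Write $U=\eta_i*U$, where $\eta_i=2^{id}\eta(2^i\cdot)$ and $\eta$ is a fixed even Schwartz function with integral zero. If $k\ge i$, then $|\nabla U|\lc2^i\mathfrak MU(x')$ on the cube, and so $|\D_kU(x)|\lc2^{i-k}\mathfrak MU(x')$.

If $k<i$, let $Q$ be the dyadic cube of side $2^{-k}$ or $2^{1-k}$ that contains $x$. By the cancellation of $\eta$,
$$|\eta_i*1_Q(y)|\lc w(y):=(1+2^i\operatorname{dist}(y,\partial Q))^{-d-2}.$$
We have $\int w\lc2^{k-i}|Q|$ and $w(y)\lc(1+2^k|y-x'|)^{-d-2}$. Therefore
$$\frac1{|Q|}\Big|\int_QU\Big|\lc\frac1{|Q|}\Big(\int w\Big)^{1/\rho'}\Big(\int w|U|^\rho\Big)^{1/\rho}\lc2^{(k-i)/\rho'}\mathfrak M_\rho U(x').\qedhere$$
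\end{proof}

\section{$L^p$ estimates}

Let $\psi=\overline\phi/\sum_j|\phi(2^{-j}\cdot)|^2$, so that $\sum_k(\psi\phi)(2^{-k}\xi)=1$ for $\xi\ne0$. To a sequence of kernels $H=\{h_k\}$ we associate the multiplier
$$m_H(\xi)=\sum_k(\psi\,\widehat{h_k})(2^{-k}\xi).$$
The choice $h_k=K_k$ gives back $m$.

\begin{prop}\label{main}
Let $1<r\le2$, $r\le p<\infty$ and $\alpha>d/r$. Suppose that $\|(1+|x|)^\alpha h_k\|_{r'}\le\om(k)$ for all $k$. Then
$$\|\cM_{m_H}f\|_p\le C\|\om\|_\cA\|f\|_p,$$
where $C$ depends only on $d,p,r,\alpha$ and $\phi$.
\end{prop}

\begin{proof}
We may assume that $\|\om\|_\cA<\infty$. The $h_k$ are then bounded in $L^1$, so $m_H$ is bounded. We may also assume that $\widehat f\in C_c^\infty(\R^d\setminus\{0\})$. Indeed, a Schwartz function is the limit of such functions both in $L^p$ and in $\cF^{-1}L^1$, and Fatou's lemma applies.

Choose $1<\rho<r$ and $0<\delta\le1$ with $\alpha-\delta>d/\rho$. Put $g_k=\cF^{-1}\psi*h_k$. Young's inequality gives $\|(1+|x|)^\alpha g_k\|_{\rho'}\lc\om(k)$. So, by H\"older's inequality, for any function $G$ and $1\le s\le2$,
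\begin{equation}\label{hold}
\int|g_k(y)|(1+|y|)^\delta|G(x-2^{-i}sy)|\,dy\lc\om(k)\,\mathfrak M_\rho G(x).
\end{equation}

Let $f_i$ be a smooth Littlewood--Paley piece of $f$ with $\widehat{f_i}=\widehat f$ on $\{2^{i-2}\le|\xi|\le2^{i+1}\}$. Only finitely many $f_i$ are nonzero. For $n\in\Z$ and $1\le s\le2$,
$$m_H(2^nsD)f=\sum_iU_i^{n,s},\qquad U_i^{n,s}(x)=\int g_{i+n}(y)f_i(x-2^{-i}sy)\,dy,$$
and $U_i^{n,s}$ has spectrum in that annulus. Set $A_i=\mathfrak M_\rho f_i+\mathfrak M_\rho(2^{-i}|\nabla f_i|)$. We claim that
\begin{equation}\label{U}
|U_i^{n,s}|+|s-s'|^{-\delta}|U_i^{n,s}-U_i^{n,s'}|\lc\om(i+n)A_i .
\end{equation}
The first term is covered by \eqref{hold}. For the second, split the integral in $y$. Where $|s-s'||y|>1$, estimate the two terms separately and insert the factor $(|s-s'||y|)^\delta\ge1$. Where $|s-s'||y|\le1$, the difference $|f_i(x-2^{-i}sy)-f_i(x-2^{-i}s'y)|$ is at most $(|s-s'||y|)^\delta$ times the average of $2^{-i}|\nabla f_i(x-2^{-i}uy)|$ over $u$ between $s$ and $s'$. In both regions \eqref{hold} gives the claim.

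Each $U_i^{n,s}$ is continuous and belongs to $L^2$, so it is the pointwise sum of its martingale differences. Consequently
$$\cM_{m_H}f\le\sum_{\nu\in\Z}\ \sup_{n,s}\Big|\sum_k\D_kU_{k+\nu}^{n,s}\Big| .$$
Fix $\nu$. Let $a_k(x)$ be the infimum of $\mathfrak M_\rho A_{k+\nu}$ over the dyadic cube of side $2^{1-k}$ that contains $x$. By Lemma \ref{Dk} and \eqref{U}, the functions
$$X_k^{n,s}=c\,2^{|\nu|/\rho'}\,\D_kU^{n-\nu,s}_{k+\nu}$$
satisfy the hypotheses of Proposition \ref{mart} for a small constant $c>0$. Hence
$$\|\cM_{m_H}f\|_p\lc\|\om\|_\cA\sum_\nu2^{-|\nu|/\rho'}\Big\|\Big(\sum_i(\mathfrak M_\rho A_i)^2\Big)^{1/2}\Big\|_p .$$
Since $\rho<\min\{p,2\}$, two applications of the Fefferman--Stein inequality \cite{FS}, followed by the Littlewood--Paley inequality, bound the last norm by $C\|f\|_p$.
\end{proof}

\section{Conclusion: proofs of Theorems \ref{T1} and \ref{T2}}

Theorem \ref{T2}(i) is Proposition \ref{main} with $h_k=K_k$.

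For part (ii) we use the Calder\'on--Zygmund result \cite[Proposition 3.2]{CGHS}, which goes back to \cite{DT}. Let $\{m_\nu\}$ be a countable family such that
$$|\cF^{-1}[\phi\, m_\nu(2^k\cdot)](x)|\le C(1+|x|)^{-d-\varepsilon}$$
uniformly in $\nu$ and $k$, for some $0<\varepsilon\le1$. The result states that if $\sup_\nu|m_\nu(D)\,\cdot\,|$ is bounded on some $L^q$, $q>1$, then it is of weak type $(1,1)$ and maps $H^1$ to $L^1$.

We apply this to $m(t\cdot)$ for positive rational $t$, which suffices by continuity in $t$. The kernel bound holds because $\cF^{-1}[\phi\, m(t\cdot)]$ is the sum of at most four terms, each the convolution of $\cF^{-1}\phi$ with a dilate of some $\cF^{-1}\psi*K_k$ by a factor between $1/4$ and $4$. The hypothesis of (ii) implies $(H_{2,\alpha})$ with $\alpha=(d+\varepsilon)/2$, so the $L^2$ bound follows from (i). This proves Theorem \ref{T2}.

If \eqref{iff} holds, then $\om_0=\om1_{\{k<0\}}$ satisfies $[\om_0]<\infty$, and $\om\le\om_0+A\om_+$ for some $A$. So Theorem \ref{T2} gives the sufficiency in Theorem \ref{T1}. The necessity was proved in \S2.

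The first assertion of Corollary \ref{C3} follows from Theorem \ref{T2} and the Hausdorff--Young inequality. For the second, take $\om(-l)=w(l)$ for $l\ge0$ and $\om(k)=0$ for $k>0$, and use a small multiple of the multiplier given by Theorem \ref{T1}. \qed

\section{Proof of Theorem \ref{T4}(i)}

We interpolate Proposition \ref{main} with an estimate from \cite{CGHS}. Interpolation of this kind is suggested in \cite[\S6]{GHS}.

Let $\{\chi_l\}_{l\ge0}$ be the smooth dyadic partition of unity of \cite[\S4]{CGHS}. Thus $\chi_0$ is supported in $\{|x|\le2\}$, and $\chi_l=\chi(2^{-l}\cdot)$ is supported in $\{2^{l-1}\le|x|\le2^{l+1}\}$ for $l\ge1$. Let $N\ge1$ be an integer and let $E\subset\Z$ have at most $2^N$ elements. Denote by $\mathcal N(H,q)$ the $L^q$ operator norm of $\cM_\mu$, where
$$\mu=\sum_{k\in E}(\psi\,\widehat{\chi_lh_k})(2^{-k}\cdot),$$
and write $\|H\|_u=\sup_k\|h_k\|_u$. Proposition 4.1 of \cite{CGHS} states that for $2\le q<\infty$,
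\begin{equation}\label{I1}
\mathcal N(H,q)\le Cq\,4^{N/q}(1+l)2^{l/q}\|H\|_1,
\end{equation}
with $C$ independent of $q,N,l$. Since $[1_E]\lc\sqrt N$, Proposition \ref{main} gives, for fixed $2\le q<\infty$ and $\varepsilon>0$,
\begin{equation}\label{I2}
\mathcal N(H,q)\lc N^{1/2}2^{l(d/2+\varepsilon)}\|H\|_2 .
\end{equation}

Let $2<p<\infty$ and put $q=N+l+p$. The constant in \eqref{I1} is then $O(N(1+l)^2)$. Define $\vartheta$ and $u$ by
$$\frac1p=\frac{1-\vartheta}2+\frac\vartheta q,\qquad\frac1u=\frac{1+\vartheta}2=\frac1{p'}+\frac\vartheta q .$$
For a finite set of parameters $t$, the map $(H,f)\mapsto\{\mu(tD)f\}_t$ is bilinear. Bilinear complex interpolation \cite[\S4.4]{BL} between \eqref{I2} on $L^2$ and \eqref{I1} on $L^q$ gives
$$\mathcal N(H,p)\lc(1+l)^2N^{1/u}2^{l(d/p+\varepsilon)}\|H\|_u .$$
We may take $h_k$ supported in $\{|x|\le2^{l+1}\}$. Since $N^{1/q}$ and $2^{ld/q}$ are bounded, H\"older's inequality yields
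\begin{equation}\label{I3}
\mathcal N(H,p)\lc N^{1/p'}2^{l(d/p+2\varepsilon)}\|H\|_{p'} .
\end{equation}

Rank the $k$ with $\om(k)>0$ in decreasing order of $\om(k)$, starting at rank $0$. Let $E_0$ consist of the ranks below $2$, and $E_j$ of the ranks in $[2^{2^{j-1}},2^{2^j})$. With $N=2^j$ we have $\#E_j\le2^N$ and $\om\lc N^{-\theta}$ on $E_j$. Take $h_k=K_k1_{\operatorname{supp}\chi_l}$ for $k\in E_j$, and $h_k=0$ otherwise. The resulting multipliers $\mu$, indexed by $j$ and $l$, add up to $m$. By $(H_{p,\alpha})$ and its consequence $(H_{2,\alpha})$,
$$\|H\|_{p'}+\|H\|_2\lc N^{-\theta}2^{-l\alpha}.$$
Let $2\varepsilon<\alpha-d/p$. Use \eqref{I2} when $2^{ld}\le N$ and \eqref{I3} when $2^{ld}>N$. The sum over $l$ is then $O(N^{-\theta+1-\alpha/d+2\varepsilon/d})$, and this is summable over $N=2^j$ if $\varepsilon$ is small. This proves the case $p<\infty$.

Now let $p=\infty$. Then $(H_{q,\alpha})$ holds for all $q$, so $\cM_m$ is bounded on $L^q$ for $d/\alpha<q<\infty$. The kernels $g_k=\cF^{-1}\psi*K_k$ satisfy $\int(|g_k|+|\nabla g_k|)(1+|x|)^\alpha dx\le C$. Hence the kernel of $m(tD)$ satisfies H\"ormander's integral condition uniformly in $t$.

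Given a cube $Q$ with center $x_Q$, use a smooth cutoff to split $f=f_1+f_2$, where $f_1$ is supported in $4\sqrt d\,Q$ and $f_2=0$ on $2\sqrt d\,Q$. For $x\in Q$,
$$|\cM_mf(x)-\cM_mf_2(x_Q)|\le\cM_mf_1(x)+C\|f\|_\infty .$$
Averaging over $Q$ and using the $L^q$ bound gives the $BMO$ estimate. \qed

\section{Remarks and open problems}

7.1. \emph{The smoothness threshold.} Whether fewer derivatives suffice under logarithmic decay is asked in \cite[\S7.4]{CGHS} and in \cite[Problem 2]{GHS}. In the Sobolev scale they do not. Let $1<p<\infty$, $r=\min\{p,2\}$ and $0\le\alpha<\beta<d/r$. Put $b=0$ if $p\le2$, and $b=1$ if $p>2$. For $R=2^l$ and $y\in\Z^d\cap[0,R)^d$ let
$$\mu_{R,y}(\xi)=e(bR|\xi|^2-y\cdot\xi)\,\Phi(\xi).$$
Label the integers in $[R^d,2R^d)$ as $n_{R,y}$, and set $m=\sum_{R,y}R^{-\beta}\mu_{R,y}(2^{-n_{R,y}}\cdot)$. For every $1<q<\infty$,
$$\|\phi\, m(2^k\cdot)\|_{L^q_\alpha}\lc(1+|k|)^{-(\beta-\alpha)/d}.$$

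Choose a Schwartz function $f_0$ with spectrum in $\{\Phi=1\}$ and $|f_0|\ge1$ on $[0,1]^d$, and let $\widehat f=e(-bR|\xi|^2)\widehat{f_0}$. Then $M_mf\ge R^{-\beta}$ on $[0,R)^d$. Also $\|f\|_p\lc R^{d/p-d/r}$; for $b=1$ this follows from $\|f\|_2\lc1$ and $\|f\|_\infty\lc R^{-d/2}$. So $\|M_m\|_{L^p\to L^p}\gtrsim R^{d/r-\beta}$ for every $R$. Thus for $\alpha<d/r$ the maximal operator can be unbounded even when $\om$ decays like a small power of $|k|$.

\medskip
7.2. \emph{Finite families.} The $P$ multipliers $R^{-\alpha}m_\pi$ of \S2 have uniformly bounded weighted kernel norms. Their maximal operator has norm at least $c_pN^{1-\alpha/d}$, while $\log P\approx N\log N$. So the $\sqrt{\log P}$ bound of \cite[Theorem 1.1]{GHS} does not extend to kernel conditions with $\alpha<d/2$. This answers \cite[Problem 1]{GHS} in the negative.

\medskip
7.3. \emph{Open problems.} We have not decided the endpoint $\theta=1-\alpha/d$ in Theorem \ref{T4}. For sequences $\om$ that are not monotone, Corollary \ref{C3} gives the best condition that depends only on $\om^*$, but we have no exact criterion for an individual $\om$. Such a criterion would presumably involve the additive structure of the level sets of $\om$.

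\end{document}
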